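\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\FF}{\mathrm{FF}_v}

\title{A Short Analysis of the Fire Fighter's Spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A circular fire grows at unit speed, and a fire fighter runs along its front at speed $v>1$, leaving a barrier behind her. Does her spiral $\FF$ ever close, and if so, when? Klein, Langetepe and Levcopoulos showed that it closes for $v>v_c=2.6144\ldots$ after $\Theta(1/\phi)$ rounds. Here $\phi$ is the argument of the smallest zero of a function $e^{wZ}-sZ$, and it tends to $0$ as $v$ decreases to $v_c$.

We derive this theorem from one integral identity, by elementary calculus. For $v\le v_c$ the terms of the identity are positive, and the spiral never closes. For $v>v_c$ a comparison of their complex arguments shows that the number of rounds lies between $\pi/\phi-2$ and $\pi/\phi$.
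\end{abstract}

\section{Introduction}

A barrier stops a wildfire only if it is in place before the fire arrives. Bressan~\cite{b07} made this a geometric problem: a fire spreads in the plane at unit speed and must be enclosed by barriers built at total speed~$v$. If work may proceed in several places at once, $v>2$ suffices~\cite{b07}. Bressan and Talamini~\cite{bt26}, improving on Schmidt~\cite{s26}, recently proved that $v>1.626\ldots$ is necessary. For a single fighter who builds a single curve, Bressan et al.~\cite{bbfj08} gave a spiral strategy that succeeds if $v>v_c=2.6144\ldots$.

Klein, Langetepe and Levcopoulos~\cite{kll} studied the curve $\FF$ of a fighter who never leaves the fire's front. Their main result, Theorems~1--3 of~\cite{kll}, says that $\FF$ contains the fire for $v>v_c$, that $O(1/\phi)$ rounds are enough, and that more than $\pi/\phi-2.71$ rounds are needed as $v$ approaches $v_c$. The angle $\phi$ is the argument of the zero of $e^{wZ}-sZ$ nearest to the origin, for certain functions $w,s$ of~$v$. The proof passes through two interlocking recursions, their generating functions, Pringsheim's theorem and residue calculus, followed by estimates of amplitudes and phases that are partly numerical. (A separate result of~\cite{kll}, the lower bound $1.618\ldots$ for general spiralling curves, is not our subject.)

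The simplest later treatment we know is part of the work of Bianchini and Zizza~\cite{bz25}, who prove with computer assistance that $v_c$ is the threshold for a large class of spirals. They describe $\FF$ by one delay differential equation. Success for $v>v_c$ then comes from the spectral theory of this equation, and failure from a separate monotonicity criterion. For the number of rounds they refer to~\cite{kll}.

In this paper we obtain failure, success and both bounds on the number of rounds from one formula. Let $F(t)$ be the length, after $t$ rounds, of the last straight piece of the fire's path to the fighter. The barrier closes at the first zero $N$ of~$F$. For a zero $z$ of $e^{wZ}-sZ$, a single differentiation shows that
\[
 F(t)\ =\ (1-z^b)\,z^{-t}\ +\ w\int_0^1 z^u\,F(t-1+u)\,\mathrm{d}u ,
\]
where $b\in(0,1)$ depends only on $v$. If $v\le v_c$ we can take $0<z<1$, and $F$ stays positive. If $v>v_c$, the first term on the right rotates by $\phi$ per round, while the integral is confined to a sector of angle $\phi$. They must cancel after about half a revolution, so that $\pi/\phi-2<N<\pi/\phi$. There is no expansion over the other zeroes, and hence no remainder to estimate.

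The proof takes up Sections~\ref{curve-sec} to~\ref{count-sec}. Like~\cite{kll}, it starts from the picture of the fire's path as a taut string. Section~\ref{string-sec} is a supplement that verifies this picture, which~\cite{kll} treats as evident.

\section{Acknowledgement}

The free string, the constants $w,s$ and the parametrization of the zeroes in Subsection~\ref{zero-subsec} come from~\cite{kll}, where the last is credited to Falbo. The delay equation of Lemma~\ref{delay-lem} appears, in other units, in~\cite{bz25}. We prove all of this afresh. The conserved quantity behind Lemma~\ref{id-lem} is the classical pairing of a delay equation with its adjoint~\cite{hv93}. Driver, Sasser and Slater~\cite{dss73} used it with a real characteristic root, and locating zeroes by oscillating adjoint solutions is the idea of Domshlak's Sturmian comparison method; see~\cite{bd01}. Our contribution is the observation that for $\FF$ the complex argument of this one quantity fixes the moment of closing to within one round.

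\section{The barrier curve $\FF$}\label{curve-sec}

\subsection{The free string}

We work in the complex plane. After scaling, the initial fire is the unit disk, and the fighter sets out counterclockwise from $p_0=1$. The shortest path from $0$ to her position $p$ that does not cross the barrier behaves like a taut string. Its last straight piece, from a point $q$ to $p$, is the \emph{free string}. Let $F$ be its length and $\theta$ its direction, counted continuously from~$0$.

The whole string lengthens at a rate equal to the component of the fighter's velocity in direction $\theta$. She stays on the front if this rate is $1$. Thus she heads in direction $\theta+\alpha$, where $\cos\alpha=1/v$ and $0<\alpha<\pi/2$. We put
\begin{equation}\label{const}
 T=2\pi+\alpha,\qquad b=\frac{2\pi}{T},\qquad
 w=\frac{T}{\sin\alpha},\qquad s=e^{w\cos\alpha},
\end{equation}
and note that $4/5<b<1$, $w>2\pi$ and $s>1$.

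The other component of her velocity makes $\theta$ increase, so we can use $t=\theta/T$ as a parameter. One unit of $t$ is a \emph{round}. During the first full turn the free string starts at $0$. Then it catches on $p_0$ and pivots there, until it is tangent to the barrier at $\theta=T$. From then on it wraps around the previous coil, and leaves it where the barrier has direction $\theta-2\pi$. That point was built when the free string had direction $\theta-T$. In formulae,
\begin{equation}\label{string}
 p(t)=q(t)+F(t)\,e^{iTt},\qquad
 q(t)=\begin{cases}
 0 & \text{for } 0\le t<b,\\
 1 & \text{for } b\le t\le 1,\\
 p(t-1) & \text{for } t\ge 1.
 \end{cases}
\end{equation}
The fighter hits the previous coil, and contains the fire, when $F$ vanishes. Let $N$ be the first positive zero of $F$, with $N=\infty$ if there is none. This is the number of rounds we want to find.

\subsection{A delay differential equation}

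The free string grows at its outer end and is wound up at its inner end. The next lemma gives both rates. We set $F(t)=0$ for $t<0$.

\begin{lemma}\label{delay-lem}
The function $F$ starts at $F(0)=1$, drops by $1$ at $t=b$, and is continuous at all other $t>0$. For $t\in(0,N)\setminus\{b,1,1+b\}$,
\begin{equation}\label{delay}
 F'(t)\ =\ (\ln s)\,F(t)\ -\ w\,F(t-1).
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from (\ref{string}), as $p$ is continuous. Let $L(t)$ be the length of the barrier up to $p(t)$, with $L(t)=0$ for $t\le0$. Then $p'(t)=L'(t)e^{i(Tt+\alpha)}$, and therefore $q'(t)=L'(t-1)e^{iTt}$. We differentiate (\ref{string}) and divide by $e^{iTt}$ to get
\[
 L'(t)\,e^{i\alpha}\ =\ L'(t-1)+F'(t)+i\,T F(t).
\]
The imaginary part says that $L'=wF$. The real part is then (\ref{delay}). \qed
\end{proof}

In particular, $F(t)=s^t$ on $[0,b)$ and $F(t)=(s^b-1)s^{t-b}$ on $[b,1]$. So the first round consists of two arcs of logarithmic spirals, and $N>1$.

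\section{Zeroes and a conserved quantity}

As $\alpha$ runs from $0$ to $\pi/2$, the ratio $s/w$ decreases from $\infty$ to $2/(5\pi)$, because its logarithm has derivative $(\sin2\alpha-T)/\sin^2\alpha-1/T<0$. The \emph{critical speed} $v_c=1/\cos\alpha_c$ is defined by $s/w=e$. This gives $\alpha_c=1.1783\ldots$ and $v_c=2.6144\ldots$. The proof of the following lemma is in Subsection~\ref{zero-subsec}.

\begin{lemma}\label{zero-lem}
(i) For $v\le v_c$ the function $e^{wZ}-sZ$ has a real zero $z\in(0,1)$.

\noindent
(ii) For $v>v_c$ its zeroes nearest to the origin are $z=\rho e^{i\phi}$ and $\overline z$, where
\[
 0<\phi<\pi,\qquad \operatorname{Im}(wz)=\phi,\qquad \rho<2/5 .
\]
As $v$ decreases to $v_c$, the angle $\phi$ tends to $0$.
\end{lemma}

From now on $z$ is the zero given by this lemma. The number $\lambda=wz-\ln s$ satisfies $e^\lambda=z$, and we write $z^t$ for $e^{\lambda t}$. This is the usual positive power in case~(i), and it equals $\rho^te^{i\phi t}$ in case~(ii).

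\begin{lemma}\label{id-lem}
For all real $t$ with $1\le t\le N$ we have
\begin{equation}\label{id}
 F(t)\ =\ (1-z^b)\,z^{-t}+I(t),\quad\text{where}\quad
 I(t)=w\int_0^1 z^u\,F(t-1+u)\,\mathrm{d}u .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge0$ let
\[
 H(t)\ =\ z^tF(t)-w\int_{t-1}^{t}z^{x+1}F(x)\,\mathrm{d}x\ =\ z^t\big(F(t)-I(t)\big).
\]
By (\ref{delay}) and the definition of $\lambda$,
\[
 H'(t)\ =\ z^t\big(\lambda F(t)+F'(t)-wzF(t)+wF(t-1)\big)\ =\ 0
\]
at all but three points. Moreover, $H(0)=1$, and $H$ is continuous except for a jump of $-z^b$ at $t=b$. Hence $H(t)=1-z^b$ for $t\ge b$. \qed
\end{proof}

This settles the case of a slow fighter, the critical speed included.

\begin{theorem}\label{slow-theo}
If $v\le v_c$, then $\FF$ does not contain the fire.
\end{theorem}

\begin{proof}
We have $0<z<1$. For $1\le t\le N$ the integral $I(t)$ is positive, so $F(t)>(1-z^b)z^{-t}>0$. Thus $N=\infty$. The free string, all of which is on fire, grows beyond every bound. \qed
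\end{proof}

\subsection{Proof of Lemma~\ref{zero-lem}}\label{zero-subsec}

(i) The function has the value $1$ at $Z=0$, and the value $e-s/w\le0$ at $Z=1/w<1$.

(ii) Now $s/w<e$. On $(0,\pi)$ both $y\cot y$ and $(\sin y)/y$ are strictly decreasing, so
\[
 h(y)\ =\ e^{y\cot y}\ \frac{\sin y}{y}
\]
decreases strictly from $e$ to $0$. Let $\phi$ be the solution of $h(\phi)=s/w$. It tends to $0$ as $s/w$ increases to $e$. Define $z$ by
\[
 wz\ =\ \phi\cot\phi+i\phi\ =\ \frac{\phi}{\sin\phi}\,e^{i\phi}.
\]
Then $e^{wz}=h(\phi)\,wz=sz$, and the modulus of $z$ has the two expressions
\[
 \rho\ =\ \frac{\phi}{w\sin\phi}\ =\ \frac{e^{\phi\cot\phi}}{s}.
\]
If $\phi\le2\pi/3$, the first gives $\rho<2/(3\sqrt3)<2/5$. Otherwise $\phi\cot\phi<-1$, and the second gives $\rho<1/e<2/5$.

It remains to see that $z,\overline z$ are nearest to the origin. There is no real zero, since $e^X\ge eX>(s/w)X$ for $X>0$. Let $Z$ be a zero with $y=\operatorname{Im}(wZ)>0$. As $Z=e^{wZ}/s$ has argument $y$, we have $\sin y>0$ and $wZ=y\cot y+iy$. If $y<\pi$, then $h(y)=s/w$, and $Z=z$. Otherwise $y>2\pi$, and $|Z|>2\pi/w=b\sin\alpha>2/5$, because $\alpha>\alpha_c>\pi/6$. \qed

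\section{Counting the rounds}\label{count-sec}

For a fast fighter we compare arguments in (\ref{id}) instead of signs.

\begin{theorem}\label{fast-theo}
If $v>v_c$, then $\FF$ contains the fire after $N$ rounds, where
\[
 \frac{\pi}{\phi}-1-b\ <\ N\ <\ \frac{\pi}{\phi}.
\]
In particular, $N=\Theta(1/\phi)$, and $N\to\infty$ as $v$ decreases to $v_c$.
\end{theorem}

\begin{proof}
We have $\rho^b<(2/5)^{4/5}<1/2$ and $0<b\phi<\pi$. So $1-z^b$ has argument $-\delta$ for some $\delta\in(0,\pi/2)$, and
\begin{equation}\label{delta}
 \delta\ <\ \tan\delta\ =\ \frac{\rho^b\sin b\phi}{1-\rho^b\cos b\phi}\ <\ \sin b\phi\ <\ b\phi .
\end{equation}
Let $1\le t\le N$. By (\ref{id}), the number $I(t)-F(t)=-(1-z^b)z^{-t}$ has argument
\[
 \gamma(t)\ =\ \pi-\delta-\phi t .
\]
On the other hand, $I(t)$ is an integral, with positive weights, of the numbers $z^u$ for $0<u<1$. These lie in the open convex sector of arguments between $0$ and $\phi$, and so does $I(t)$.

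Since $F(t)$ is real, it follows that $\sin\gamma(t)>0$. We have $-\pi/2<\gamma(1)<\pi$, so $\gamma$ starts in $(0,\pi)$. By continuity it stays there as long as $t\le N$. Hence $N$ is finite. At $t=N$ the term $F(t)$ vanishes, and $\gamma(N)$ is the argument of $I(N)$ itself. Therefore
\[
 0\ <\ \pi-\delta-\phi N\ <\ \phi .
\]
Together with $0<\delta<b\phi$ this gives both bounds. Finally, $N>1$ implies $3N>N+2>\pi/\phi$, and $\phi\to0$ as $v$ decreases to $v_c$, by Lemma~\ref{zero-lem}. \qed
\end{proof}

In~\cite{kll} the rounds are counted by the signs of the samples $F_0=s^b$ and $F_j=F(j+b)$, $j\ge1$, where $F$ is continued beyond $N$ by its differential equation~(\ref{delay}). In these terms we obtain Theorems~2 and~3 of~\cite{kll}, with explicit constants that hold for every $v>v_c$.

\begin{corollary}
Let $v>v_c$. Then $F_j>0$ for all $j\le\pi/\phi-2.7$, and $F_j<0$ for some $j<\pi/\phi+0.2$.
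\end{corollary}

\begin{proof}
From $\alpha>\alpha_c$ we get $b<0.85$. Thus $j\le\pi/\phi-2.7$ implies $j+b<\pi/\phi-1-b<N$, and $F_j>0$. On $(N,N+1)$ we have $(s^{-t}F(t))'=-ws^{-t}F(t-1)<0$, with at most one exceptional point, so $F$ is negative on $(N,N+1]$. This interval contains a point $j+b$, and $j\le N+1-b<\pi/\phi+0.2$. \qed
\end{proof}

\section{Checking the string picture}\label{string-sec}

We finally confirm that the string of Section~\ref{curve-sec} meets no obstacle and that the fire has no shortcut. Define $F$ by the conditions of Lemma~\ref{delay-lem}, and the barrier by $p(0)=1$ and $p'(t)=wF(t)e^{i(Tt+\alpha)}$. Reading the proof of that lemma backwards, we find that (\ref{string}) holds and that the string to $p(t)$ has length $1+L(t)/v$. So a fire that follows the string arrives together with the fighter.

\begin{lemma}\label{free-lem}
For $t<N$ the free string meets the barrier $p[0,t)$ at most in $q(t)$.
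\end{lemma}

\begin{proof}
For $t\le1$ this is plain from the two logarithmic arcs. Let $t>1$, let $\ell$ be the directed line of the free string, and let $y(u)$ be the signed distance of $p(u)$ from $\ell$, positive on the left. Then
\[
 y(t-1)=y(t)=0,\qquad y'(u)=wF(u)\sin\big(T(u-t+1)\big).
\]
On $[t-1,t]$, therefore, $y$ rises, then falls until $t-1+b$, and then rises again. This has two consequences.
\begin{itemize}
\item[(a)] The tangent at $p(t-1+b)$ lies strictly to the right of the parallel tangent $\ell$ at $p(t-1)$.
\item[(b)] Strictly between $p(t-1)$ and $p(t)$ the barrier meets $\ell$ only once. It does so at a parameter below $t-1+b$, crossing from left to right.
\end{itemize}

We claim that for all $c<N-1+b$ the arc $p[0,c)$ lies strictly to the left of the tangent at $p(c)$. For $c\le b$ this is a property of the logarithmic spiral. For $c>b$ it holds for the part $p[0,c-b]$, by induction and by (a) with $t=c+1-b$. On $[c-b,c]$ the signed distance from the tangent first rises and then falls to~$0$, which proves the claim.

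By the claim, $p[0,t-1)$ misses $\ell$. Also, $q(t)$ lies to the left of the tangent at the crossing point in (b). This means that the crossing point lies behind $q(t)$ on $\ell$, and so it is not on the free string. \qed
\end{proof}

For $t<b$ the string is straight, hence shortest. For $b\le t<N$, Lemma~\ref{free-lem} shows that the free string and the barrier from $q(t)$ to $p(t)$ form a Jordan curve~$J_t$. Consider the sweep
\[
 (r,u)\ \mapsto\ x=q(u)+re^{iTu},\qquad 0\le u\le t,\quad 0<r<F(u).
\]
Its Jacobian $Tr$ is positive. Its oriented boundary is $J_t$, because all other boundary pieces are traversed once in each direction. So the number of times a point is swept is the winding number of $J_t$: every point $x\ne0$ inside $J_t$ and off the barrier is swept exactly once.

Let $d(x)$ be the length of the string up to $x$. This function has the unit gradient $e^{iTu}$, so a path from $0$ to $x$ that stays inside $J_t$ and does not cross the barrier has length at least $d(x)$. A path can leave $J_t$ only through a point $x$ of the free string. Its total length on reaching $p(t)$ is then at least $d(x)+|p(t)-x|$, which is the length of the whole string.

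Thus the string is a shortest path, and the fire reaches no point of the barrier ahead of the fighter. If $N$ is finite, the curves $J_t$ grow into the loop $p[N-1,N]$, which consists of barrier alone and encloses the fire.

\end{document}
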